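# Exact exponents of the anomalous Fermi singularities and of the polaron peak in one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time Ramsey signal of one spin-down fermion in the Hubbard chain, in the thermodynamic limit, with an error bound that covers every Bethe state. The result locates all divergences of the impurity spectral function. It holds at any interaction and filling, apart from a countable set of momenta that is empty near quarter filling. At momentum $Q=\pi$ the two anomalous Fermi singularities are inverse square roots, with amplitudes given in closed form. The upper one reverses its orientation across a critical line, on which its exponent is $3/4$. At quarter filling this line passes through $U=4$ (in units of the hopping), the value used in earlier finite-size numerics. There the feature interpreted as a polaron quasiparticle is a cusp of finite height with exponent $1/8$.

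---

A mobile impurity in a one-dimensional Fermi sea suffers an orthogonality catastrophe, and a power-law edge replaces its quasiparticle pole. For equal masses the edge exponent follows from the Bethe ansatz [3–5]. In the continuum, the impurity Green's function is also known as an integral of Fredholm determinants [6].

Hu, Wang and Liu [1,2] found further structure on a lattice by summing exact form factors numerically. At $Q=\pi$, quarter filling and $U=4$, they observed two anomalous singularities (I and III) with tails toward low energy, and a broad peak (II). Fitting the heights to $\delta^{-\alpha}$, with $\delta$ the broadening, they obtained $\alpha_{\rm I}=0.50$, $\alpha_{\rm III}=0.89$, and $\alpha_{\rm II}=0.31$ or $0.17$ depending on the protocol. They conjectured that $\alpha_{\rm II}=0$ and interpreted II as a quasiparticle.

Singularities of this kind are usually treated by nonlinear Luttinger liquid theory [7,8], by pseudofermion theory, which predicts inverse-square-root border lines at finite spin density [9], or by form-factor summation [10–12]. These works identify the relevant states: a few energetic excitations of equal velocity, dressed by soft pairs. They assume either that the other states can be neglected or that the thermodynamic series converges.

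In this Letter we prove the corresponding reduction for the lattice polaron and evaluate the terms that remain. For the parameters of Ref. [1] we obtain $\alpha_{\rm I}=1/2$, $\alpha_{\rm III}=3/4$ and $\alpha_{\rm II}=0$, together with the line shapes. Our model-specific input is the finite-size spectral sum of Refs. [1,2], including the completeness of its states [13].

***Bethe states.*** Take $N$ spin-up fermions on $L$ sites, with $N$ odd, $L$ even and $N/L\to n\in(0,1)$. Quarter filling is $n=1/2$. The hopping is 1, and $t$ denotes time. We write

$$u=U/4\neq0,\quad k_F=\pi n,\quad \varepsilon(k)=-2\cos k,\quad v(k)=2\sin k,\quad v_F=v(k_F),\quad h=2\pi/L .$$

In the Bethe equation $\sin k-\Lambda=u\cot(kL/2)$, put $\Lambda=-u\cot\pi\theta$. The real roots are then

$$k_j=q_j+hf(k_j,\theta),\qquad q_j=hj,\qquad \pi f(k,\theta)=\arg\!\left(e^{i\pi\theta}+u^{-1}\sin\pi\theta\,\sin k\right).\tag{1}$$

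The phase shift $f$ is real analytic, with $f(k,0)=0$, $f(k,\theta+1)=f(k,\theta)+1$ and

$$g\equiv\partial_\theta f=\sin^2\pi f/\sin^2\pi\theta>0 .$$

A real-$k$ state consists of a set $\mathcal I$ of $N+1$ labels modulo $L$ and a value of $\theta$ with $\sum k_j=Q$ modulo $2\pi$. The pairs $(\mathcal I,\theta)$ and $(\mathcal I-1,\theta+1)$ describe the same state. Integer $\theta$ gives the irregular spin-flip states.

The $k$–$\Lambda$ and $\eta$-pairing states form a second sector. It is a copy of the first with

$$u\to-u,\qquad n\to1-n,\qquad\text{and all energies raised by }U\tag{2}$$

(Appendix A). We therefore write formulas for the first sector only.

***Stationary configurations.*** The shifted sea has momentum, energy and velocity

$$P(\theta)=\int_{-k_F}^{k_F}f\,dk,\qquad E(\theta)=\int_{-k_F}^{k_F}vf\,dk,\qquad V=E'/P' .$$

Since $V$ is an average of $v$ with weight $g$, we have $|V|<2$.

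A *configuration* consists of $\theta$, integer charges $\ell_\pm$ at the Fermi points $\pm k_F$, and $m$ further momenta $p_i$. Each $p_i$ is a particle outside the sea ($\sigma_i=1$) or a hole inside it ($\sigma_i=-1$), and $\ell_++\ell_-+\sum\sigma_i=1$. Its momentum, frequency and orthogonality exponent are

$$\begin{aligned}Q&=P+(\ell_+-\ell_-)k_F+\textstyle\sum\sigma_ip_i\pmod{2\pi},\\ \omega&=E+(\ell_++\ell_-)\varepsilon(k_F)+\textstyle\sum\sigma_i\varepsilon(p_i),\\ \Delta&=\nu_+^2+\nu_-^2,\qquad \nu_\pm=\ell_\pm+f_\pm,\qquad f_\pm=\pm f(\pm k_F,\theta).\end{aligned}\tag{3}$$

We identify $(\theta,\ell_\pm)$ with $(\theta+1,\ell_\pm\mp1)$. Eliminating $\theta$ at fixed $Q$ gives $\omega=F(p)$, with

$$\partial_iF=\sigma_i[v(p_i)-V],\qquad \partial_i\partial_lF=\sigma_iv'(p_i)\delta_{il}+\sigma_i\sigma_lV'/P'.\tag{4}$$

The configuration is *stationary* if $v(p_i)=V$ for all $i$. Each $p_i$ then equals $\xi$ or $\pi-\xi$, where $\xi=\arcsin(V/2)$. Along such a branch the total momentum is analytic in $\theta$ and grows by $2k_F$ per period. Stationary points at fixed $Q$ are therefore isolated.

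At these points $v'(p_i)\ne0$, so the Hessian (4) has rank at least $m-1$. By the splitting lemma there are local coordinates in which

$$F=\text{const}\pm z_1^2\pm\dots\pm z_{m-1}^2\pm z_m^d,\qquad d\ge2 .\tag{5}$$

We define

$$\beta=\Delta\quad(m=0),\qquad \beta=\Delta+\frac{m-1}2+\frac1d\quad(m\ge1).\tag{6}$$

Call $Q$ *regular* if neither sector has a stationary configuration of momentum $Q$ with $m\le3$ and $|V|=v_F$. In this definition the $p_i$ may repeat or lie at $\pm k_F$. Since $V$ is analytic and $V(0)=0$, at most countably many $Q$ fail to be regular.

Often none fail. The weight $g$ is proportional to $[u^2+(\sin k-\Lambda)^2]^{-1}$, so for $s=\sin k>0$,

$$s\,\frac{|g(k)-g(-k)|}{g(k)+g(-k)}=\frac{2s^2|\Lambda|}{u^2+s^2+\Lambda^2}\le\frac{s^2}{\sqrt{u^2+s^2}} .$$

Hence $|V|<2/\sqrt{1+u^2}$, and **every $Q$ is regular when $|U|\ge4|\cot\pi n|$**. This covers all $U$ at quarter filling, and $1/4\le n\le3/4$ at $U=4$.

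***Spectral function.*** Let $A(Q,\omega)$ be the spectral function of the infinite chain. Our main result, proved in Appendices A–C, is the following.

**Theorem.** *Let $U\ne0$, $0<n<1$, and let $Q$ be regular. Let $\chi$ be smooth with compact support, or $\chi=1$. For every $\epsilon>0$, as $t\to+\infty$,*

$$\int\chi(\omega)A(Q,\omega)e^{-i\omega t}d\omega=\sum_y\big[\chi(\omega_y)C_y+o(1)\big]\frac{e^{-i\omega_yt}}{t^{\beta_y}}+O(t^{-3/2+\epsilon}).\tag{7}$$

*The sum is finite. It runs over the stationary configurations $y$ of both sectors that have distinct $p_i$ (so $m\le2$), $\beta_y<3/2$ and $\omega_y\in\operatorname{supp}\chi$. The quantity $C_ye^{-i\omega_yt}t^{-\beta_y}$ is the leading stationary-phase term at $y$ of*

$$\frac{2\pi\mathcal W_y}{P'(\theta)}\prod_\pm\big[2\pi i(v_F\mp V)t\big]^{-\nu_\pm^2}\int\frac{d^mp}{(2\pi)^m}e^{-itF(p)} .\tag{8}$$

*Here $\mathcal W_y\ge0$, with strict inequality for noninteger $\theta$. For a single particle with $\theta=\ell_\pm=0$, one has $\mathcal W_y=1$.*

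The case $\chi=1$ is the Ramsey signal. Taking $\chi$ supported away from the $\omega_y$ shows that $A$ is continuous at all other frequencies.

Suppose the leading terms at a frequency $\omega_0$ add up to $Ce^{-i\omega_0t}t^{-\beta}$ with $C\neq0$. Let $A_\delta$ be $A$ convolved with a Lorentzian of half-width $\delta$. For $\beta<1$, Fourier inversion gives

$$A_\delta(Q,\omega_0+x)\simeq\frac{\Gamma(1-\beta)}\pi\operatorname{Re}\big[C(\delta-ix)^{\beta-1}\big]\tag{9}$$

as $\delta\to0$ at fixed $x/\delta$. Thus $\alpha=1-\beta$. Divergent line shapes below are meant in this sense.

For $1<\beta<3/2$, $A$ is continuous at $\omega_0$. The right side of (9) at $\delta=0$ is then the leading term of $A(Q,\omega_0+x)-A(Q,\omega_0)$.

As a check, the repulsive ground state has $m=0$, $\theta=-1/2$, $\ell_+=1$ and $\ell_-=0$. It gives the known $Q=0$ exponent [1,3],

$$\alpha=1-\Delta_0,\qquad\Delta_0=\frac2{\pi^2}\arctan^2\frac u{\sin k_F}.\tag{10}$$

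***Anomalous Fermi singularities.*** From now on $U>0$ and $Q$ is regular. At $Q=\pi$, consider one particle with $\ell_\pm=0$, so that $p=\pi-P$ and $F=2\cos P+E$. With $\tau=\tan\pi\theta$ and $z=\sin k/u$, Eq. (1) gives

$$\pi f=\tau-z\tau^2+(z^2-\tfrac13)\tau^3+(z-z^3)\tau^4+\dots$$

Let $\mu_r$ be the average of $\sin^rk$ over the sea. Eliminating $\tau$ yields

$$E=-\frac{\mu_2}{nu}P^2+\frac1{4n^3}\left(\frac{\mu_2}{3u}+\frac{2\mu_2^2-\mu_4}{u^3}\right)P^4+O(P^6).\tag{11}$$

Thus $F=2-aP^2-bP^4+\dots$, with $a=1+\mu_2/(nu)$. The spin-flip state $P=0$ is stationary and has $\Delta=0$. Since $P'(0)=2\pi n$, Eq. (8) reduces to $(2\pi n)^{-1}\int e^{-itF}dP$.

The $\eta$-pairing state follows from (2). Define

$$U_*(n)=\frac2n\left(1-\frac{\sin2\pi n}{2\pi n}\right),\qquad a_{\rm I}=1+\frac{U_*(n)}U,\qquad a_{\rm III}=1-\frac{U_*(1-n)}U .$$

With $\Theta$ the step function, the two contributions to $A(\pi,\omega)$ are

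$$A_{\rm I}\simeq\frac{\Theta(2-\omega)}{2\pi n\sqrt{a_{\rm I}(2-\omega)}},\qquad A_{\rm III}\simeq\frac{\Theta\big(a_{\rm III}(2+U-\omega)\big)}{2\pi(1-n)\sqrt{a_{\rm III}(2+U-\omega)}}.\tag{12}$$

The exponent $1/2$ depends on neither interaction nor filling. The tail of I always points to low energy. The tail of III does so for $U>U_c\equiv U_*(1-n)$, and points to high energy for $U<U_c$.

At $U=U_c$ the quadratic term vanishes. With $\bar n=1-n$ and the moments taken at filling $\bar n$, Eq. (11) gives

$$A_{\rm III}\simeq\frac{\Theta(2+U-\omega)}{4\pi\bar n\,b^{1/4}(2+U-\omega)^{3/4}},\qquad b=\frac{1-\bar n^2}{12\bar n^2}+\frac{2\mu_2^2-\mu_4}{4\mu_2^3}.\tag{13}$$

Berwald's inequality [14] states that $[(r+1)\langle\phi^r\rangle]^{1/r}$ is nonincreasing in $r$ for a nonnegative concave function $\phi$ on an interval. For $\phi=\sin k$ it gives $\mu_4\le\frac95\mu_2^2$. Hence $b>0$, and the exponent is $3/4$ along the whole critical line.

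Equations (12) and (13) give the leading behavior of the full spectral function unless another term of (7), at least as singular, has the same frequency. At quarter filling this never happens (Appendix D). There $U_c=4$ and $b=1/2$, so **the parameters of Ref. [1] lie exactly on the critical line**. For these parameters,

$$A(\pi,\omega)\simeq\frac1\pi[2(2-\omega)]^{-1/2}\ \ (\omega\to2^-),\qquad A(\pi,\omega)\simeq\frac1\pi[2(6-\omega)]^{-3/4}\ \ (\omega\to6^-).\tag{14}$$

This confirms the fitted $0.50$ and replaces $0.89$ by $3/4$. The fit used $\delta\ge0.05$, for which the contributing range $|P|\sim(2\delta)^{1/4}$ is not small. That is the likely source of the difference.

Slightly away from the zone boundary, the stationary point of I moves to $P\simeq(Q-\pi)/a_{\rm I}$, and

$$\alpha_{\rm I}=\frac12-\Delta,\qquad\Delta\simeq\frac{(Q-\pi)^2}{2\pi^2n^2a_{\rm I}^2}.$$

By (8), $C$ has phase $\pi/4-\pi\Delta/2$. Equation (9) then gives a two-sided singularity whose high-energy amplitude is $\sin\pi\Delta$ times its low-energy amplitude. The high-energy side therefore disappears as $Q\to\pi$, as observed in Ref. [1].

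***Nature of the polaron peak.*** At $n=1/2$ and $Q=\pi$, all terms of (7) can be found explicitly (Appendix D). They are contained in this list.

| Feature | Frequency | Present for | $\beta$ |
|---|---|---|---|
| I | $2$ | all $u$ | $1/2$ |
| II | $4+2u-2\sqrt{1+u^2}$ | all $u$ | $1+\Delta_0$, but $35/36$ at $u=\sqrt3$ |
| II′ | $\sqrt{8+8c}+2u-2\sqrt{u^2+c^2}$ | $u<\sqrt3$ | $>1$ |
| III | $2+4u$ | all $u$ | $1/2$, but $1/4$ at $u=1$ |
| III′ | $2u+\sqrt{8+8u^2}$ | $u<1$ | $1/2+\Delta_s$ |

Here $c\in(0,1)$ solves $2c^3+c^2=u^2$, and

$$\Delta_s=\frac2{\pi^2}\left[\arctan^2\frac{1-u^2}{2u}+\arctan^2\frac{\sqrt{1-u^2}}{\sqrt2\,u}\right].$$

The satellite III′ splits off from III below $U_c$. It is a further divergence whenever $\Delta_s<1/2$.

Configuration II is the ground state with one fermion moved from $k=0$ to $k=\pi$. Reference [1] attributes the polaron peak to the states around it and notes the analogy with the bottom-of-band feature of a static impurity [15]. For $u<\sqrt3$ this configuration is a saddle of $F$, so $C$ has phase $-\pi\Delta_0/2$. Therefore

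$$A(\pi,\omega_{\rm II}+x)-A(\pi,\omega_{\rm II})\simeq-\mathcal C\,|x|^{\Delta_0}\begin{cases}1,&x<0,\\ \cos\pi\Delta_0,&x>0,\end{cases}\qquad\mathcal C>0.\tag{15}$$

At $U=4$ we have $\omega_{\rm II}=6-2\sqrt2$ and $\Delta_0=1/8$. The spectral function is then continuous everywhere except at $\omega=2$ and $6$, which proves the conjecture $\alpha_{\rm II}=0$.

The maximum (15) is a cusp with infinite slopes, unlike a Lorentzian quasiparticle line. It is the $Q=0$ Fermi edge, shifted by the bandwidth and weakened by a two-dimensional van Hove integral. Its broadened height approaches the limit only as $\delta^{1/8}$, so nonzero fitted exponents are to be expected.

The feature is bounded at every other repulsion except $U=4\sqrt3$, where it diverges with $\alpha=1/36$. The same configuration is stationary at all fillings, so its existence does not require $2k_F=\pi$.

***Conclusions.*** The divergences of the lattice polaron spectrum come from finitely many configurations with at most two energetic excitations. This fixes the three exponents of Ref. [1]. It also predicts the reversal of the $\eta$-pairing singularity and the birth of a satellite at $U_c$. In Ramsey interferometry at quarter filling and $Q=\pi$, the slowest decay is $t^{-1/4}$ at $U=4$ and $t^{-1/2}$ at every other repulsion. We have not treated non-regular momenta, or singularities weaker than the remainder in (7).

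## Appendix A: Residues of the Bethe states

In the appendices $C$ denotes a constant that may change from line to line. At finite size $k_F=\pi N/L$. We write $[x]=\sin(x/2)$, $f_j=f(k_j,\theta)$ and $J_j=1-h\,\partial_kf(k_j,\theta)=1+O(h)$. The labels of the free sea form the set $\mathcal F$.

*Second sector.* For large $L$ and finite $\Lambda$, the Bethe equation has $L+2$ roots in $e^{ik}$, with product 1. Exactly $L$ of them have real $k$. In the impurity frame, a Bethe state is the Slater determinant of the differences of the orbitals $\chi_j(y)\propto(\Lambda-\sin k_j+iu)e^{ik_jy}$. For distinct roots with $k_j$ real, Ref. [2] gives

$$\langle\chi_j|\chi_l\rangle=-(e^{-ik_j}+e^{ik_l})/(Lu).$$

This is a function of $j$ plus a function of $l$, so differences formed from disjoint sets of roots are orthogonal. The empty orbitals of a $k$–$\Lambda$ state are thus spanned by the differences of its $L-N+1$ unused roots, which are all real.

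The transformation $\psi_{x\uparrow}\to(-1)^x\psi^\dagger_{x\uparrow}$ turns these into occupied Bethe orbitals with roots $\pi-k_j$, coupling $-u$ and the same $Q$. The correspondence is reversible. It also sends $H_U$ to $H_{-U}+U$, the free sea to that of $L-N$ fermions, and $\eta$-pairing states to spin-flip states. This proves (2). The use of complementary roots goes back to Woynarovich [16].

*Product formula.* The residue of a real-$k$ state is [1,2]

$$Z=\frac{|\det B|^2}{\prod_j u_j\sum_j u_j^{-1}},\qquad u_j=\frac{J_j}{\sin^2\pi f_j}.$$

The matrix $B$ has rows $B_{lj}=2i/[L(e^{i(q_l-k_j)}-1)]$ for $l\in\mathcal F$, and one row of ones. Using $\partial_\theta k_j=hg_j/J_j$ and Cauchy's determinant, we get

$$Z=\frac{2\pi W}{\partial_\theta\sum k_j},\qquad W=\frac{L\,\Omega(\mathcal I)}{\sin^2\pi\theta},$$

$$\Omega(\mathcal I)=\prod_{j\in\mathcal I}\frac{\sin^2\pi f_j}{L^2J_j}\;\frac{\prod_{j<l\in\mathcal I}[k_j-k_l]^2\prod_{j<l\in\mathcal F}[q_j-q_l]^2}{\prod_{j\in\mathcal I,\,l\in\mathcal F}[k_j-q_l]^2}.\tag{A1}$$

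As $\theta\to0$, $Z$ tends to $1/(N+1)$ if $\mathcal I\supset\mathcal F$ and to zero otherwise. These are the spin-flip residues, so (A1) covers those states too.

From now on $|\theta|\le3/4$, so $|f|$ stays below 1 uniformly. Describe $\mathcal I$ by its $M$ particles and holes relative to $\mathcal F$. There is one more particle than holes. Then

$$W=\Omega(\mathcal F)\prod_{i=1}^M\frac{\rho_i}{LJ_i}\prod_{i<l}\big|[k_i-k_l]\big|^{2\sigma_i\sigma_l},\tag{A2}$$

$$\rho_i=(\sin\pi f_i)^{1-\sigma_i}\,\frac{\Gamma^2(D_i+\sigma_if_i)}{\Gamma^2(D_i)}\,L^{-2\sigma_if_i}\,e^{\sigma_iH(q_i,\theta)},\qquad D_i=\frac12+\frac{|q_i-k_F|}h.\tag{A3}$$

We use (A3) for $q_i$ in compact subsets of $(-k_F,2\pi-k_F)$. Near the left Fermi point we use its mirror image under $(k,\theta,f)\to(-k,-\theta,-f)$.

To derive (A3), set $\psi(x)=\ln(2[x]/x)$ and let $k(q)$ solve (1) for continuous $q$. Then

$$\frac{[k_j-k_l]}{[k_j-q_l]}=\frac{j-l}{j-l+f_j}\,e^{r(q_j,q_l)},\qquad r(q,q')=\ln\frac{k-k'}{q-q'}+\psi(k-k')-\psi(k-q').$$

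Adding a particle to (A1) brings in the square of this ratio for each $l\in\mathcal F$. Making a hole brings in its inverse square for each $l\neq j$. The rational factors multiply to Gamma functions. For a hole, $\Gamma(1+f)\Gamma(1-f)=\pi f/\sin\pi f$ cancels the diagonal factor. Finally, $\sin^2\pi f=g\sin^2\pi\theta$ moves the sines from the particles to the holes. Both cases give (A3), with the same function

$$H=\ln g+2\ln\frac{L^f\,\Gamma(D')}{\Gamma(D'+f)}+2\sum_{l\in\mathcal F}r(q,q_l),\qquad D'=\frac12+\frac{q+k_F}h .$$

The function $r/h$ is analytic and has a limit as $L\to\infty$. By Stirling's formula and convergence of Riemann sums, $H$ converges together with all its derivatives.

*Overlap of the seas.* We also need

$$\Omega(\mathcal F)=L^{-f_+^2-f_-^2}\,e^{c_L(\theta)},\tag{A4}$$

where $c_L$ converges together with all its derivatives. Asymptotics of this type appear in Refs. [3,5,10]; we give a derivation that is uniform in $\theta$.

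Put $\Phi_i(a,b)=\ln\frac{i(i+a-b)}{(i+a)(i-b)}$. With all labels in $\mathcal F$,

$$\ln\Omega(\mathcal F)=\sum_j2\ln\frac{\sin\pi f_j}{\pi f_j}+\sum_{j\ne l}\Phi_{j-l}(f_j,f_l)-\sum_j\ln J_j+\Psi,$$

$$\Psi=\sum_{j,l}\big\{\psi(k_j-k_l)+\psi(q_j-q_l)-\psi(k_j-q_l)-\psi(q_j-k_l)\big\}.$$

The last two terms are convergent Riemann sums, with summands of order $h$ and $h^2$. Next,

$$\Phi_i(a,b)-\tfrac12\Phi_i(a,a)-\tfrac12\Phi_i(b,b)=-\frac{(a-b)^2}{2i^2}+O\!\left(\frac{|a-b|}{|i|^3}\right).$$

Since $f_j-f_l=O(h|j-l|)$, the first term on the right gives a convergent double Riemann sum. The second gives a Riemann sum for each $i$, dominated by $C/i^2$. We may therefore replace $\Phi_{j-l}(f_j,f_l)$ by $\Phi_{j-l}(f_j,f_j)$.

Euler's product gives $\sum_{i\ne0}\Phi_i(a,a)=-2\ln(\sin\pi a/\pi a)$. What remains is

$$-\sum_{j\in\mathcal F}\sum_{l\in\mathbb Z\setminus\mathcal F}\Phi_{j-l}(f_j,f_j).$$

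An end of the sea at label distance $D$ from $j$ contributes $-f_j^2/D+O(D^{-2})$. Summing over $j$ gives (A4). All these estimates hold in a complex neighborhood of $|\theta|\le3/4$, so the derivatives converge as well.

## Appendix B: Uniform bounds on the residues

*Total weight.* Let $n_p$ be the number of particles. For $1\le z\le e$,

$$\sum_{\mathcal I}z^{n_p}W(\mathcal I,\theta)\le CL^{C(z-1)} .\tag{B1}$$

To see this, note that $W$ is the squared modulus of a maximal minor of an $(N+1)\times L$ matrix $\mathcal B$. Its entries satisfy $|\mathcal B_{lj}|^2=\sin^2\pi f_j/(L^2J_j[k_j-q_l]^2)$ for $l\in\mathcal F$, and have squared modulus $g_j/(LJ_j)$ in the last row. By the Cauchy–Binet formula and Hadamard's inequality, the sum in (B1) is at most the product of the squared row norms, with columns outside $\mathcal F$ weighted by $z$.

The last row contributes $O(1)$. At $z=1$, row $l$ contributes

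$$\sum_{|i|<L/2}\phi_i(f_{l+i})+O(h),\qquad\phi_i(f)=\frac{\sin^2\pi f}{\pi^2(i+f)^2}.$$

Now use $\sum_{i\in\mathbb Z}\phi_i=1$, $\phi_i'=\sin(2\pi f)/(\pi i^2)+O(|i|^{-3})$ and $f_{l+i}-f_l=ih\,\partial_kf+O(i^2h^2)$. The leading correction is odd in $i$ and cancels, so the row gives $1+O(h)$.

The weight $z$ adds at most $C(z-1)/D$, where $D$ is the label distance from $l$ to the nearer end of the sea. Multiplying the rows proves (B1).

*Smoothness.* Let up to four excitations vary continuously in intervals $I_i$ whose lengths are comparable to their distances $s_i$ from the Fermi points. Assume $Ls_i\gg M^3\ln L$, and fix all other labels. Define the weight of this family,

$$\mathcal M=\int_{-3/4}^{3/4}d\theta\sum_{q_i\in I_i}W .$$

For derivatives of any fixed order,

$$\Big|\partial_\theta^{a_0}\prod_i(s_i\partial_{q_i})^{a_i}W\Big|\le C(M\ln L)^C\,\frac{\mathcal M}{\prod_i(Ls_i)} .\tag{B2}$$

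This includes the case where only $\theta$ varies, with no restriction on $M$.

For the proof, use (A2)–(A4) to write $W=\Pi e^\Xi$. The nonnegative polynomial $\Pi$ contains a factor $\theta^2$ for each hole, and a factor $(q_i-q_l)^2$ for each pair of equal sign with a moving member. Its degree in each variable is at most $2M$.

Excitations of opposite sign are separated by a Fermi point. Also, $\ln([k-k']/[q-q'])$ is $O(h)$ together with its derivatives. Hence all scaled derivatives of $\Xi$ are $O(M\ln L)$.

On a box of relative size $1/(M\ln L)$, $e^\Xi$ varies by a bounded factor. Markov's polynomial inequality bounds the scaled derivatives of $\Pi$ on this box by $(M\ln L)^C\max\Pi$. It also shows that $\Pi\ge\frac12\max\Pi$ on a sub-box smaller by a factor $CM^2$ in each direction. That sub-box contains a proportional number of lattice points. Keeping only its contribution to $\mathcal M$ gives (B2).

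## Appendix C: Summation over all excited states

We now prove the theorem. Fix a small $\kappa>0$. The symbol $\lesssim$ allows a power of $\ln t$, and constants multiplying $\kappa$ in exponents do not depend on $\kappa$. We use the standard stationary and non-stationary phase estimates [19].

*Step 1: a finite ring.* Choose $L\simeq t^{10}$, and approximate $n$ and $Q$ to $O(1/L)$. By the fermionic Lieb–Robinson bound [17], the Ramsey signal up to time $2t$ is, with exponentially small error, the free-sea expectation of an operator of norm $O(t)$ supported on $O(t)$ sites.

On these sites the one-body density matrices of the finite and infinite seas differ by $O(t^2/L)$ in trace norm. The states then differ by $O(tL^{-1/2})$ [18], so the finite-size error is $O(t^{-3})$. Inserting $\chi$ convolves the signal with a rapidly decaying function and preserves this bound.

Take a smooth $\vartheta\ge0$ supported in $|\theta|<2/3$ with $\sum_j\vartheta(\theta+j)=1$. Weighting $(\mathcal I,\theta)$ by $\vartheta(\theta)$ counts each state once. By (B2), and (B1) at $z=e$, the states with $M>\ln^2L$ have total weight below every power of $1/t$. We drop them.

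For the other states, replacing sums over the sea by integrals changes the momentum, its $\theta$-derivative and the energy by $O(M/L)$. By (B1) and (B2), the sector therefore contributes, with error $\lesssim t/L$,

$$\sum_{\mathcal I}\sum_\theta\vartheta(\theta)\chi(\mathcal E)\frac{2\pi W}{P'(\theta)}e^{-it\mathcal E},\qquad \mathcal E=E(\theta)+\sum_i\sigma_i\varepsilon(q_i),\tag{C1}$$

where $\theta$ solves $P(\theta)+\sum\sigma_iq_i=Q$ modulo $2\pi$.

We repeatedly use the following procedure. Insert a smooth dyadic partition of unity in the distance $s_i$ of each excitation from the Fermi points. Select up to four excitations whose shells have $s_i\ge1/t$, and fix the rest. The selected labels can be summed independently, because $W$ vanishes when two of them coincide.

By (B2), these sums become integrals with error $\lesssim th\mathcal M$. The amplitude of the integral is $\lesssim\mathcal M/\prod s_i$, and each derivative in $q_i$ costs $\lesssim1/s_i$. The derivatives of the phase are given by (4). By (B1), the sum of $\mathcal M$ over shells and fixed labels is $\lesssim1$.

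*Step 2: four or more hard excitations.* Use a smooth cutoff to class each excitation as hard ($s_i\ge t^{-\kappa}$) or soft ($s_i\le2t^{-\kappa}$). If at least four are hard, integrate over four of them.

At every point either the gradient of the phase is nonzero or its Hessian has rank at least three. Apart from an additive constant, the phase depends on the other excitations only through their total momentum, which ranges over a circle. A finite covering therefore gives the uniform bound $O(t^{-3/2+C\kappa})\mathcal M$. These states contribute $O(t^{-3/2+C\kappa})$ in total.

*Step 3: the soft cloud.* There are now $m\le3$ hard momenta $p_i$. The soft excitations at $\pm k_F$ have net charges $\ell_\pm$ and total distances $X_\pm=\sum s_i$. In (A2), evaluate the smooth factors of the soft excitations at the Fermi points. This gives

$$W\simeq L^{-m-\Delta}\,w(\theta,p)\,T_+T_-,\tag{C2}$$

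$$T_\pm=\left(\frac{\sin\pi f_\pm}\pi\right)^{2n_h^\pm}\prod_i\frac{\Gamma^2(D_i+\sigma_if_\pm)}{\Gamma^2(D_i)}\prod_{i<l}|j_i-j_l|^{2\sigma_i\sigma_l}.$$

The products in $T_\pm$ run over the soft labels $j_i$ on that side, of which $n_h^\pm$ are holes. With products now over hard excitations,

$$w=e^{c_L}(\sin k_F)^{2\ell_+\ell_-}\prod_i\rho_i\prod_{i<l}\big|[p_i-p_l]\big|^{2\sigma_i\sigma_l}\prod_\pm\Big(\pi^{\ell_\pm^2-\ell_\pm}e^{\ell_\pm H(k_F,\pm\theta)}\prod_i\big|[p_i\mp k_F]\big|^{2\sigma_i\ell_\pm}\Big).$$

If the $p_i$ stay away from the Fermi points, the relative error in (C2) is $\lesssim X_++X_-+h$, and $w$ converges with its derivatives as $L\to\infty$.

For arbitrary hard momenta, (C2) remains an upper bound up to a factor $1+o(1)$. Indeed, take a hard excitation $i$ and a soft one $l$ near the same Fermi point. If their signs agree, their separation is $|s_i-s_l|\le s_i$ and it appears in the numerator. Otherwise it is $s_i+s_l\ge s_i$ and it appears in the denominator.

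We now use the summation identity of Ref. [10], which is equivalent to the normalization of the $z$-measures [20]. At fixed charge, $X_\pm=h(\ell_\pm^2/2+r)$ with $r=0,1,\dots$, and

$$\sum_{\ell_\pm,\,r\text{ fixed}}T_\pm=\mathcal G_\pm^2\,\frac{(\nu_\pm^2)_r}{r!},\qquad\mathcal G_\pm=\frac{G(1+\nu_\pm)}{G(1+f_\pm)}.\tag{C3}$$

Here $G$ is the Barnes function and $(\lambda)_r$ is the rising factorial. For $R\ge1$,

$$\sum_{r\le R}\frac{(\lambda)_r}{r!}=\prod_{i=1}^R(1+\lambda/i)\le(eR)^\lambda .$$

It follows that, for $X\ge h$,

$$L^{-\Delta}\sum_{X_\pm\le X}T_+T_-\le\mathcal G_+^2\mathcal G_-^2X^\Delta .\tag{C4}$$

Apply this with $X=2t^{-\kappa}\ln^2L$, and write $\ell=|\ell_+|$. We have $|\ell_-|\le\ell+4$, $w\le C^{1+\ell^2}t^{C\kappa(1+\ell)}$ and $|\mathcal G_\pm|\le(2+\ell)^{C(1+\ell^2)}$. For $\ell\ge1$, the total weight at each $\theta$ is thus at most

$$(\ln t)^{C(1+\ell^2)}\,t^{C\kappa(1+\ell)-\kappa(\ell-1)^2}.$$

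By (B2), the charges with $\ell>\ell_0(\kappa)$ contribute $O(t^{-2})$ to (C1). Only finitely many charges remain.

*Step 4: localization.* For each remaining charge, $\mathcal E$ differs from $F(p)$ by $o(1)$, together with its $p$-derivatives. Outside small fixed neighborhoods of the stationary points, each integration by parts in the hard momenta gains $\lesssim t^{-1+\kappa}$. That region is negligible. For $m=0$, the momentum constraint already confines $\theta$ to such neighborhoods.

Since $Q$ is regular, within these neighborhoods $|V\mp v_F|$ is bounded below and the $p_i$ stay away from the Fermi points.

Set $s_0=t^{-1+\kappa}$. Insert $\varphi(X_+/s_0)\varphi(X_-/s_0)$, where $\varphi$ is smooth, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. In the complementary term, the outermost occupied soft shell has $s\ge s_0/(CM)$. Integrate by parts in one excitation of that shell. Its phase derivative $\sigma(v-V)$ is bounded away from zero, so each step gains $\lesssim t^{-\kappa}$. The complementary term is negligible, and we may take $X_\pm\le2s_0$.

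Around a stationary point with $\Delta\ge2$, choose the neighborhood so that $\Delta>7/4$. By (C4) it contributes $O(t^{-3/2})$. The stationary points with $\Delta<2$ form a finite set that does not depend on $\kappa$.

At each of these, use the coordinates (5) and absorb $e^{-it(\mathcal E-F)}$ into the amplitude, at a cost of $t^\kappa$ per derivative. For $2\kappa<1/d$, integration by parts restricts the integral smoothly to the box

$$|z_i|\le Ct^{-1/2+\kappa}\quad(i<m),\qquad|z_m|\le Ct^{-1/d+\kappa}.$$

By (C4), the sum of absolute values over the box is $O(t^{-\beta+C\kappa})$.

Suppose $p_1=p_2$ at the stationary point. By (4), $|p_1-p_2|\le C|\nabla F|=O(t^{-1/2+C\kappa})$ in the box. The factor $[p_1-p_2]^2$ in $w$ then gains $t^{-1+C\kappa}$. Since $\beta>1/2$ for $m\ge2$, such points belong to the remainder. This removes all points with $m=3$.

*Step 5: evaluation.* In each remaining box, insert (C2) and write

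$$\mathcal E=F(p)+(v_F-V)X_++(v_F+V)X_-+O\big(s_0^2+s_0|p-p_y|+h\big),$$

with $V$ taken at the stationary point. The variable $\theta$ depends only on $p$ and $X_\pm$, so (C3) applies at fixed $X_\pm$.

Now replace $w$, $\mathcal G_\pm$, $\nu_\pm$, $P'$, $\vartheta$ and $\chi$ by their values at the stationary point. For $\nu_\pm$ this costs only a logarithm, because $(\lambda)_r$ has nonnegative coefficients and

$$\sum_{r\le R}\partial_\lambda\frac{(\lambda)_r}{r!}\le(1+\ln R)(eR)^\lambda .$$

The total error is $O(t^{-\beta-1/d+C\kappa})$, with $1/d$ replaced by 1 when $m=0$. It is $o(t^{-\beta})$ for small $\kappa$.

The two soft sums now decouple. For $|x|$ of order $t$,

$$L^{-\lambda}\sum_r\frac{(\lambda)_r}{r!}e^{-irhx}\varphi(rh/s_0)=(2\pi ix)^{-\lambda}[1+o(1)].$$

To check this, Fourier transform $e^{X/t}\varphi(X/s_0)$ and sum the binomial series. The result is an average of $\{L(1-e^{-h/t-ih(x-x')})\}^{-\lambda}$ over $x'$. This function is bounded by $Ct^\lambda$. The weight has unit integral and decays rapidly beyond $|x'|\sim1/s_0\ll t$, so only $x'=o(t)$ matters. The shift $h\ell_\pm^2/2$ of $X_\pm$ does not affect the limit.

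Taking $x=(v_F\mp V)t$ gives (8), with $\mathcal W_y=\lim\sum\vartheta\,w\,\mathcal G_+^2\mathcal G_-^2$, summed over the representatives of $y$. For noninteger $\theta$, the factors $w$ and $\mathcal G_\pm^2$ are positive. For one particle at $\theta=\ell_\pm=0$, every factor equals 1.

Adding the second sector and choosing $C\kappa<\epsilon$ proves (7). ∎

## Appendix D: Quarter filling at the zone boundary

Let $k_F=\pi/2$. For $u>0$ and $0<\theta<1$, write $u\cot\pi\theta+iu=\cosh\zeta$ with $\operatorname{Re}\zeta>0$ and $0<\operatorname{Im}\zeta<\pi$. Then $\pi f=\operatorname{Im}\ln(\cosh\zeta+\sin k)$. The Fourier series

$$\ln(\cosh\zeta+\cos\phi)=\zeta-\ln2+2e^{-\zeta}\cos\phi-\dots$$

gives $P=\operatorname{Im}\zeta$ and $E=2\operatorname{Im}e^{-\zeta}$. Also $\sinh(\operatorname{Re}\zeta)\sin P=u$.

Choose the representative with $\ell_-=0$ and $\ell_+=\ell$. Periodicity in $\theta$ and the symmetry $(k,u)\to(-k,-u)$ give, for all $\theta$ and both signs of $u$,

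$$\begin{aligned}E&=2u-2\operatorname{sgn}(u)\sqrt{u^2+\sin^2P},\\ \nu_++\nu_-&=\ell-\frac2\pi\arctan\frac{\sin^2P}u,\\ \nu_+-\nu_-&=\ell+\frac2\pi\arg\!\left(|u|\cos P+i\sin P\sqrt{u^2+\sin^2P}\right).\end{aligned}\tag{D1}$$

The argument is continuous in $P$ and vanishes at $P=0$. In this appendix $u<0$ stands for the second sector.

Put $K=P+\ell\pi/2$. The argument in (D1) lies in the same quadrant as $P$, so $|K|\ge j\pi/2$ implies $|\nu_+-\nu_-|\ge j$ for integer $j$. In particular, $|K|\ge\pi$ gives $\Delta\ge2$ and can be ignored.

A stationary configuration with distinct momenta may contain a particle at $\pi-\xi$ and a hole at $\xi$, where $|\xi|<\pi/2$ and $2\sin\xi=dE/dP$. At $Q=\pi$ there are four cases.

*Neither.* Then $K\equiv\pi$ modulo $2\pi$, so $\Delta\ge2$.

*Hole only.* Here $\ell=2$ and $P\equiv\xi$. For $u<0$, $\nu_++\nu_-\ge2$. For $u>0$, $dE/dP$ has the sign opposite to $\sin\xi$, which forces $\xi=0$ and $\nu_++\nu_-=2$. In both cases $\Delta\ge2$.

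*Particle only.* Here $\ell=0$, $P=\xi$ and $F=2\cos P+E$. For $u>0$ the only stationary point is $P=0$, which is I. For $u<0$ the point $P=0$ is III.

When $-1<u<0$ there are also two mirror-image maxima, at $\cos2P=u^2$. They are nondegenerate because $F$ has a negative second derivative in $\sin^2P$. They have equal coefficients, and substitution in (D1) gives III′ and $\Delta_s$.

*Particle and hole.* Here $\ell=1$. Writing the momenta as $\pi+z-K/2$ and $z+K/2$, we have

$$F=4\cos z\cos(K/2)+2u-2\operatorname{sgn}(u)\sqrt{u^2+\cos^2K}.$$

The relevant stationary points have $z=0$ and $K=2\xi$. With $c=\cos K$, they are the zeros of

$$\partial_KF=2\sin\frac K2\left[\operatorname{sgn}(u)\frac{c\sqrt{2+2c}}{\sqrt{u^2+c^2}}-1\right].$$

For $u<0$, the point $K=0$ is nondegenerate with $\Delta>1/2$. Any other zero has $c<0$, so $|K|>\pi/2$ and $\Delta\ge1$. All of these have $\beta>3/2$.

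For $u>0$, the point $K=0$ is II. It has $\Delta=\Delta_0$ and

$$F=\omega_{\rm II}-2z^2+\left[(1+u^2)^{-1/2}-\tfrac12\right]K^2+\dots$$

This is a saddle for $u<\sqrt3$ and a maximum for $u>\sqrt3$. At $u=\sqrt3$ the leading term in $K$ is $-K^4/8$, so $d=4$ and $\beta=\frac29+\frac12+\frac14=\frac{35}{36}$.

The bracket in $\partial_KF$ has a positive derivative for $c>0$ and vanishes at $2c^3+c^2=u^2$. For $u<\sqrt3$ this gives the two nondegenerate maxima II′, with $\beta=1+\Delta>1$.

Finally, $2<\omega_{\rm II}<2+U<\omega_{\rm III'}$ and $\omega_{\rm II'}>\omega_{\rm II}$. No other term therefore shares the frequency of I or II. The only term that could share the frequency of III is II′, which is bounded.
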